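\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Radial compressible flow in a disk]{A maximum principle proof of global existence for the radially symmetric compressible Navier--Stokes equations in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Navier--Stokes equations in a disk with the no-slip condition, constant shear viscosity, bulk viscosity $\rho^\beta$ and pressure $\rho^\gamma$. Huang, Su, Yan and Yu proved that large radial data, possibly with vacuum, generate global strong solutions when $\beta>1$, and that the density is bounded uniformly in time in a smaller range of exponents. We give a short proof of both results, valid for all $\beta\ge1$ and $\gamma>1$.

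The new step is a maximum principle for the potential of the momentum. With it, the uniform bound on the density follows from the basic energy estimate alone. One further energy estimate gives regularity and exponential convergence to equilibrium.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Om\subset\mathbb R^2$ be the disk of radius $R$ about the origin. The density $\rho\ge0$ and velocity $\bu$ of an isentropic viscous gas in $\Om$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+\nabla((\mu+\lambda)\dv\bu),
\end{cases}
\end{equation}
and we impose
\begin{equation}\label{ibc}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad \bu|_{\partial\Om}=0.
\end{equation}
The constitutive laws are those of Vaigant and Kazhikhov:
\[
\mu=\text{const}>0,\qquad \lambda=\rho^\beta,\qquad P=\rho^\gamma .
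\]
Positive factors in front of $\lambda$ and $P$ would affect only the constants below.

For constant viscosities, the classical global results concern strong solutions near equilibrium \cite{MN} and weak solutions with large data \cite{Lions}. Vaigant and Kazhikhov \cite{VK} discovered that the law $\lambda=\rho^\beta$ with $\beta>3$ gives global strong solutions for large data in two dimensions. Jiu, Wang and Xin \cite{JWX} admitted vacuum, and Huang and Li \cite{HL} reached $\beta>4/3$ on the torus. In that range Fan, Li and Li \cite{FLL} treated slip boundary conditions, and Fan, Li and Wang \cite{FLW} obtained uniform bounds and exponential decay. Very recently, Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} covered all $\beta>1$ on the torus, in the plane and under slip conditions. For $\beta=1$ see \cite{FHL,LLY}.

In radial symmetry, Li and Zhang \cite{LZ} solved a free boundary problem for $\beta>1$. The no-slip problem for $\beta>1$ is the subject of Huang, Su, Yan and Yu \cite{HSYY}, who also bounded the density uniformly in time when $\max\{1,(\gamma+2)/4\}<\beta\le\gamma$. Huang and Yan \cite{HY} removed the condition $\beta\le\gamma$. Huang and Meng \cite{HM} then obtained the uniform bound for all $\beta\ge1$ and $\gamma>1$, even with swirl. Our purpose is to give a simpler proof of the theorems of \cite{HSYY}.

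We call $(\rho,\bu)$ \emph{radial} if $\rho=\rho(r,t)$ and $\bu=u(r,t)x/r$, where $r=|x|$. Write $\dot f=f_t+\bu\cdot\nabla f$ and
\[
\nu=2\mu+\lambda,\qquad F=\nu\dv\bu-P .
\]
A radial field satisfies $\Delta\bu=\nabla\dv\bu$. The momentum equation therefore becomes
\begin{equation}\label{mom}
\rho\dot\bu=\nabla F,\qquad\text{that is,}\qquad
(\rho u)_t=(F-\rho u^2)_r-\frac{\rho u^2}{r},
\end{equation}
with $u(0,t)=u(R,t)=0$.

Fix $q\in(2,\infty)$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{ns}--\eqref{ibc}, radial or not, with $0\le\rho\in C([0,T];W^{1,q})$, $\bu\in L^2(0,T;H^2)$ and $\bu_t\in L^2(0,T;L^2)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\bar f$ for the mean of $f$ over $\Om$. Integrals without limits are over $\Om$.

\begin{theorem}\label{thm1}
Let $\beta\ge1$ and $\gamma>1$. Let $0\le\rho_0\in W^{1,q}$ and $\bu_0\in H^1_0$ be radial, and assume that for some $g\in L^2$
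\begin{equation}\label{comp}
-\mu\Delta\bu_0-\nabla((\mu+\lambda(\rho_0))\dv\bu_0)+\nabla P(\rho_0)=\sqrt{\rho_0}\,g .
\end{equation}
Then \eqref{ns}--\eqref{ibc} has a unique global strong solution. It is radial, and for every $T<\infty$
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];W^{1,q}),\qquad \bu_t\in L^2(0,T;H^1_0),\\
\bu\in C([0,T];H^1_0)\cap L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_{t>0}\big(\|\sqrt\rho\,\bu\|_2+\|\rho\|_\gamma+\|\sqrt\rho\,\dot\bu\|_2\big)
+\int_0^\infty\big(\|\nabla\bu\|_2^2+\|\nabla\dot\bu\|_2^2\big)dt<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
The solution of Theorem \ref{thm1} satisfies
\[
\sup_{t\ge0}\|\rho(t)\|_\infty\le C,
\]
where $C$ depends only on $\mu,\beta,\gamma,R,\|\rho_0\|_\infty$ and $\|\bu_0\|_{H^1}$. Let $\rho_s=\bar\rho_0$. For each $p\in[1,\infty)$ there are $C_p,c_p>0$, depending on the data, such that
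\[
\|\rho(t)-\rho_s\|_p+\|\nabla\bu(t)\|_p\le C_pe^{-c_pt}\qquad(t\ge0).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{HSYY}. The range $\beta\ge1$, $\gamma>1$ is already in \cite{HM}; our contribution is the proof. We do not treat swirl.
\end{remark}

\begin{remark}
Following \cite{VK}, one bounds the density through a transport equation for $\theta(\rho)-\psi$, where $\theta'=\nu/\rho$ and $\nabla\psi=-\rho\bu$. The difficulty is that the energy just fails to control $\|\psi\|_\infty$. In \cite{HSYY} this is overcome by higher integrability of $\rho$ and of $\rho|\bu|^{2+\delta}$ for Theorem 1.1, and by a logarithmic estimate of $F$ for Theorem 1.2. The proof in \cite{HM} combines estimates of these three kinds in three regimes of $(\beta,\gamma)$. The nonradial argument of \cite{FJLL1} also rests on density moments and logarithmic estimates.

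We need none of these. Only an upper bound for $\psi$ is required at all times, and $\dv\bu\ge0$ at a maximum of $\psi$. So $\max\psi$ can grow essentially no faster than the pressure. On the other hand, $\psi$ can be large only when the dissipation exceeds the pressure, and the dissipation is integrable in time. Afterwards we estimate $\dot\bu$ directly, with no first-order energy estimate and no Beale--Kato--Majda inequality.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The radial equation for $\theta-\psi$ is that of \cite{LZ,HSYY}, and our normalization of $\psi$ repackages the multiplier $r^2$ of \cite{HSYY}. Lemma \ref{ode} is an elementary form of Zlotnik's lemma \cite{Z}. The splitting that proves \eqref{psismall} is a radial version of the logarithmic inequalities of \cite{BG,D}. The estimate of $\dot\bu$ follows Hoff's method \cite{Hoff}. In one dimension, potentials of the momentum are classical \cite{KS}, and a maximum principle for the flux $F$ is used in \cite{CDNP}. We have not seen a maximum principle for $\psi$ used in the present problem.
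\end{remark}

\section{Preliminaries}

\begin{lemma}\label{radial}
Let $\bv=v(r)x/r\in H^1_0$. Then
\[
\|\bv\|_\infty\le\|\dv\bv\|_2=\|\nabla\bv\|_2,\qquad
\|\nabla\bv\|_p\le3\|\dv\bv\|_p\quad(2\le p\le\infty),
\]
and $\|\bv\|_{W^{2,p}}\le C_p\|\nabla\dv\bv\|_p$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
We have $\dv\bv=v_r+v/r$ and $|\nabla\bv|^2=v_r^2+v^2/r^2$. In particular
\begin{equation}\label{inv}
v(r)=\frac1r\int_0^r(\dv\bv)(s)\,s\,ds=r\int_0^1(\dv\bv)(\tau r)\,\tau\,d\tau .
\end{equation}
The Cauchy--Schwarz inequality gives the bound on $\|\bv\|_\infty$. Minkowski's inequality gives $\|v/r\|_p\le\|\dv\bv\|_p$, and hence the bound on $\|\nabla\bv\|_p$. The remaining claims follow from $\Delta\bv=\nabla\dv\bv$, by integration by parts and by elliptic regularity.
\end{proof}

We recall the standard solution of the continuity equation by characteristics. If $\bv\in L^1(0,T;W^{2,q}\cap H^1_0)$ and $\rho_0\in W^{1,q}$, then $\rho_t+\dv(\rho\bv)=0$ has a unique solution $\rho\in C([0,T];W^{1,q})$ with initial value $\rho_0$. Along each trajectory of $\bv$ it equals $\rho_0\exp(-\int_0^t\dv\bv\,d\tau)$, and
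\begin{equation}\label{transport}
\frac d{dt}\|\nabla\rho\|_q\le C\|\nabla\bv\|_\infty\|\nabla\rho\|_q+\|\rho\|_\infty\|\nabla\dv\bv\|_q .
\end{equation}

Local existence away from vacuum is classical; see \cite{Sol,SS,CCK}. For completeness, the appendix proves it in exactly the form we use.

\begin{lemma}\label{local}
Let $\rho_0\in W^{1,q}$ and $\bu_0\in H^2\cap H^1_0$ be radial, with $\min\rho_0>0$. Then \eqref{ns}--\eqref{ibc} has a radial solution in the class \eqref{class}, with $\rho>0$, for some $T>0$. Apart from the fixed parameters, $T$ depends only on an upper bound for $\|\rho_0\|_{W^{1,q}}+\|1/\rho_0\|_\infty+\|\bu_0\|_{H^2}$.
\end{lemma}

\begin{lemma}\label{ode}
Let $y$ be absolutely continuous on $[0,T]$, and let $0\le\phi\in L^1(0,T)$. If $y'\le\phi$ almost everywhere on $\{y>K\}$, then
\[
y\le\max\{y(0),K\}+\int_0^T\phi\,dt .
\]
\end{lemma}

\begin{proof}
Integrate $\frac d{dt}(y-K)_+\le\phi$.
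\end{proof}

\section{A priori estimates (I): upper bound of the density}

In this section and the next, $(\rho,\bu)$ is a radial solution on $[0,T]$ in the class \eqref{class}, with $\rho>0$ on $\overline\Om\times[0,T]$. In this section, constants depend only on $\mu,\beta,\gamma,R$ and an upper bound for $\|\rho_0\|_\infty+\|\bu_0\|_{H^1}$. Put
\[
E(t)=\int\Big(\frac{\rho u^2}2+\frac P{\gamma-1}\Big)dx,\qquad D(t)=\int\nu(\dv\bu)^2dx .
\]
Conservation of mass gives $\bar\rho=\rho_s$. Testing \eqref{mom} with $\bu$ gives $E'=-D$. Together with Lemma \ref{radial}, this yields
\begin{equation}\label{energy}
\sup_{[0,T]}E+\int_0^TD\,dt\le C,\qquad \|\bu\|_\infty^2+\|\nabla\bu\|_2^2\le CD .
\end{equation}

Define
\[
\theta=2\mu\log\rho+\frac{\rho^\beta}\beta,\qquad
\psi(r,t)=\int_0^Rk(r,s)(\rho u)(s,t)\,ds,
\]
where $k(r,s)=\mathbf 1_{\{s>r\}}-s^2/R^2$. Thus $|k|\le1$ and $\psi_r=-\rho u$. Radial functions in $L^q(\Om)$ are integrable on $(0,R)$, and $(\rho u)_t\in L^2(0,T;L^q)$. Hence $\psi\in W^{1,2}(0,T;C[0,R])$. Finally, set
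\[
m(t)=1+\max_{0\le\tau\le t}\|\rho(\tau)\|_\infty,\qquad M=m(T),\qquad
f(t)=\big(M^{\beta-1}+m(t)\big)D(t).
\]

\begin{lemma}\label{pot}
There are constants $C_1,C_2\ge1$ and a function $h(r,t)$ with $|h|\le C_1(1+f)$ such that
\begin{equation}\label{eqs}
\dot\psi=P-\nu\dv\bu+h,\qquad \dot\theta-\dot\psi=-P-h,
\end{equation}
and
\begin{equation}\label{psismall}
\|\psi(t)\|_\infty\le C_2M^{3/4}\qquad\text{whenever }D(t)\le M^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts shows that $\int_0^Rk(r,s)\varphi'(s)\,ds=\bar\varphi-\varphi(r)$ for every $\varphi\in W^{1,1}(0,R)$, where $\bar\varphi=2R^{-2}\int_0^R\varphi s\,ds$. Integrate \eqref{mom} against $k$ and use $u\psi_r=-\rho u^2$. The result is
\[
\dot\psi=-F+h,\qquad h=\bar F-\overline{\rho u^2}-\int_0^Rk\,\frac{\rho u^2}s\,ds .
\]
The continuity equation gives $\dot\theta=-\nu\dv\bu$, and \eqref{eqs} follows.

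The last integral is at most $Cm(t)\|u/r\|_2^2\le Cm(t)D$ in absolute value. Next, $\bar F=\overline{\lambda\dv\bu}-\bar P$ and $\bar\lambda\le M^{\beta-1}\rho_s$, so
\[
|\overline{\lambda\dv\bu}|\le C(\bar\lambda D)^{1/2}\le C(1+M^{\beta-1}D).
\]
Since $\bar P+\overline{\rho u^2}\le C$, the bound on $h$ follows.

For $0<\eps\le1$, split $(0,R)$ at $\eps R$ and use \eqref{energy}:
\begin{align*}
|\psi|\le\int_0^R\rho|u|\,ds
&\le\eps RM\|\bu\|_\infty+\Big(\int_0^R\rho u^2s\,ds\Big)^{1/2}\Big(\int_{\eps R}^R\frac Ms\,ds\Big)^{1/2}\\
&\le C\eps MD^{1/2}+C\big(M\log(1/\eps)\big)^{1/2}.
\end{align*}
The choice $\eps=M^{-1-\gamma/2}$ gives \eqref{psismall}.
\end{proof}

\begin{proposition}\label{density}
We have $\rho\le C$ on $\overline\Om\times[0,T]$, with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Note that $|\psi|\le C$ and $\theta\le C$ at $t=0$. Note also that
\begin{equation}\label{large}
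f(t)\ge D(t)>M^\gamma\ge1\qquad\text{whenever }\|\psi(t)\|_\infty>C_2M^{3/4},
\end{equation}
by \eqref{psismall}.

\emph{Step 1: upper bound of $\psi$.} The function $X(t)=\max_{[0,R]}\psi(\cdot,t)$ is absolutely continuous. For almost every $t$, both $X$ and $\psi:[0,T]\to C[0,R]$ are differentiable at $t$, $\dv\bu(\cdot,t)$ is continuous, and \eqref{eqs} holds for all $r$. Fix such a $t\in(0,T)$, and let $r_0\in[0,R]$ be a maximum point of $\psi(\cdot,t)$. We claim that
\[
u(r_0,t)=0,\qquad \dv\bu(r_0,t)\ge0 .
\]
The first statement follows from $\psi_r=-\rho u$ if $0<r_0<R$, and from the boundary conditions otherwise. Hence
\[
r\psi_r(r,t)=-\rho(r,t)\int_{r_0}^r(\dv\bu)\,s\,ds .
\]
If $\dv\bu(r_0,t)<0$, then $\psi_r$ has the sign of $r-r_0$ near $r_0$. So $r_0$ is a strict local minimum on $[0,R]$, which is impossible. This proves the claim.

The function $\tau\mapsto X(\tau)-\psi(r_0,\tau)$ is nonnegative and vanishes at $t$. By the claim and \eqref{eqs},
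\[
X'(t)=\psi_t(r_0,t)=\dot\psi(r_0,t)\le M^\gamma+C_1(1+f(t)).
\]
By \eqref{large}, it follows that $X'\le Cf$ almost everywhere on $\{X>C_2M^{3/4}\}$. Lemma \ref{ode} gives
\begin{equation}\label{step1}
\psi\le CM^{3/4}+C\int_0^Tf\,dt .
\end{equation}

\emph{Step 2: upper bound of $\theta-\psi$.} Let $y(t)$ be the value of $\theta-\psi$ along a particle path. By \eqref{eqs},
\[
y'\le-P+C_1+C_1f .
\]
Suppose that $y(t)>\theta(C_1^{1/\gamma})+C_2M^{3/4}$. If $\|\psi(t)\|_\infty\le C_2M^{3/4}$, then $\theta(\rho)>\theta(C_1^{1/\gamma})$ at the particle, so $P>C_1$. Otherwise $f(t)\ge1$ by \eqref{large}. In both cases $y'\le2C_1f$. Every point lies on a particle path, so Lemma \ref{ode} gives
\begin{equation}\label{step2}
\theta-\psi\le CM^{3/4}+C\int_0^Tf\,dt .
\end{equation}

\emph{Step 3: conclusion.} Add \eqref{step1} and \eqref{step2}. Since $\rho^\beta\le\beta\theta$ for $\rho\ge1$, and $\int_0^TD\,dt\le C$, we obtain
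\[
M^\beta\le C\big(M^{3/4}+M^{\beta-1}\big)+C\int_0^TmD\,dt .
\]
Young's inequality absorbs the two lower powers of $M$. Therefore
\[
m(T)\le m(T)^\beta\le C+C\int_0^TmD\,dt .
\]
The same holds with any smaller time in place of $T$. Gronwall's inequality and \eqref{energy} now give $m(T)\le C$.
\end{proof}

\section{A priori estimates (II): higher order estimates}

By \eqref{class}, $\dot\bu$ is a radial field in $L^2(0,T;H^1_0)$, so Lemma \ref{radial} applies to it. Put
\[
A(t)=\int\rho|\dot\bu|^2dx=\int\frac{|\nabla F|^2}\rho\,dx,\qquad B(t)=\|\nabla\dot\bu\|_2^2=\|\dv\dot\bu\|_2^2 .
\]
From now on constants may also depend on an upper bound for $A(0)$. They are independent of $\min\rho_0$, and independent of $T$ unless written $C(T)$. We use Proposition \ref{density} without further mention.

\begin{lemma}\label{static}
For almost every $t$,
\begin{gather}
\|F-\bar F\|_{H^1}^2\le CA\le CB,\label{s1}\\
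D\le C\big(A+\|\rho-\rho_s\|_2^2\big)\le C(1+A),\label{s2}\\
\|\nabla\bu\|_4^4\le CD(1+A).\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{s1} follows from \eqref{mom} and Poincar\'e's inequality. Testing \eqref{mom} with $\bu$ gives
\[
D=\int\big((P-\rho_s^\gamma)\dv\bu-\rho\dot\bu\cdot\bu\big)dx\le C\big(\|\rho-\rho_s\|_2+A^{1/2}\big)D^{1/2},
\]
which proves \eqref{s2}.

For \eqref{s3}, let $K$ be a constant upper bound for $P$, and set $G=(|F|-K)_+$. Then $G\le\nu|\dv\bu|\le G+2K$ and $|\nabla G|\le|\nabla F|$. Distinguishing whether or not $\nu|\dv\bu|\le4K$, we find $|\dv\bu|^4\le C(|\dv\bu|^2+G^4)$. By Lemma \ref{radial} and Ladyzhenskaya's inequality,
\[
\|\nabla\bu\|_4^4\le CD+C\|G\|_2^2\|G\|_{H^1}^2\le CD(1+D+A).
\]
Now use \eqref{s2}.
\end{proof}

\begin{proposition}\label{acc}
There is a constant $C_3$ such that
\begin{equation}\label{AB}
A'+2\mu B\le C_3D,\qquad \sup_{[0,T]}A+\int_0^TB\,dt\le C .
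\end{equation}
\end{proposition}

\begin{proof}
Since $\nabla\bu$ is symmetric, the material derivative of $\dv\bu$ equals $\dv\dot\bu-|\nabla\bu|^2$. Hence
\[
\dot F=\nu\dv\dot\bu+H,\qquad H=-\nu|\nabla\bu|^2-\beta\lambda(\dv\bu)^2+\gamma P\dv\bu .
\]
By \eqref{s3}, $\|H\|_2^2\le CD(1+A)$. Differentiating \eqref{mom} in time and using $\bu\cdot\nabla F=\rho\bu\cdot\dot\bu$, we get
\[
(\rho\dot\bu)_t=\nabla\big(\dot F-\rho\bu\cdot\dot\bu\big)\quad\text{in }L^2(0,T;H^{-1}).
\]
Here $\rho^{\pm1}\in L^\infty(0,T;W^{1,q})$ and $\rho_t\in L^\infty(0,T;L^q)$, so $\dot\bu_t\in L^2(0,T;H^{-1})$. Thus $\dot\bu\in C([0,T];L^2)$, and $\dot\bu$ is an admissible test function. We obtain
\begin{align*}
\tfrac12A'&=\langle(\rho\dot\bu)_t,\dot\bu\rangle+\tfrac12\int\dv(\rho\bu)|\dot\bu|^2dx\\
&\le-\int\dot F\dv\dot\bu\,dx+C\int\rho|\bu||\dot\bu||\nabla\dot\bu|\,dx\\
&\le-2\mu B+C\big(\|H\|_2+\|\bu\|_\infty A^{1/2}\big)B^{1/2}.
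\end{align*}
Therefore $A'+2\mu B\le CD(1+A)$. Gronwall's inequality and \eqref{energy} bound $A$, and \eqref{AB} follows.
\end{proof}

\begin{lemma}\label{high}
We have $\sup_{[0,T]}\|\nabla\bu\|_p\le C_p$ for every $p<\infty$. Moreover, $\rho\ge\min\rho_0/C(T)$ and
\[
\sup_{[0,T]}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_q+\|\bu\|_{H^2}\big)
+\int_0^T\big(\|\bu\|_{W^{2,q}}^2+\|\bu_t\|_{H^1}^2\big)dt\le C(T),
\]
where $C(T)$ is nondecreasing in $T$ and depends also on an upper bound for $\|\nabla\rho_0\|_q$.
\end{lemma}

\begin{proof}
By \eqref{s1}, \eqref{s2} and \eqref{AB}, $\|F\|_{H^1}\le C$. Since $|\dv\bu|\le C(1+|F|)$, Lemma \ref{radial} gives the first claim.

Put $b=1+B^{1/2}$, which is bounded in $L^2(0,T)$. Lemma \ref{radial} and the embedding $W^{1,q}\subset L^\infty$ give
\[
\|\dot\bu\|_\infty\le b,\qquad
\|\nabla\bu\|_\infty\le C(1+\|F\|_{W^{1,q}})\le C(1+\|\rho\dot\bu\|_q)\le Cb .
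\]
The lower bound for $\rho$ follows by integration along particle paths. Next, \eqref{mom} reads
\begin{equation}\label{graddiv}
\nu\nabla\dv\bu=\rho\dot\bu+\big(P'(\rho)-\lambda'(\rho)\dv\bu\big)\nabla\rho .
\end{equation}
The derivatives $P'$ and $\lambda'$ are bounded because $\gamma,\beta\ge1$. So
\[
\|\nabla\dv\bu\|_q\le Cb(1+\|\nabla\rho\|_q),
\]
and \eqref{transport} becomes $\frac d{dt}\|\nabla\rho\|_q\le Cb(1+\|\nabla\rho\|_q)$. This bounds $\rho$ in $L^\infty W^{1,q}$, and then $\bu$ in $L^2W^{2,q}$. Also by \eqref{graddiv},
\[
\|\bu\|_{H^2}\le CA^{1/2}+C\big(1+\|\nabla\bu\|_{2q/(q-2)}\big)\|\nabla\rho\|_q\le C(T).
\]
The bounds on $\rho_t=-\dv(\rho\bu)$ and $\bu_t=\dot\bu-\bu\cdot\nabla\bu$ follow.
\end{proof}

\begin{lemma}\label{decay}
There are $C,c>0$, depending also on a positive lower bound for $\rho_s$, such that
\[
\|\rho-\rho_s\|_2^2+\|\nabla\bu\|_2^2\le Ce^{-ct}\qquad\text{on }[0,T].
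\]
\end{lemma}

\begin{proof}
By conservation of mass, the relative energy
\[
\mathcal E=\int\Big(\frac{\rho u^2}2+\frac{\rho^\gamma-\rho_s^\gamma-\gamma\rho_s^{\gamma-1}(\rho-\rho_s)}{\gamma-1}\Big)dx
\]
differs from $E$ by a constant. It is comparable to $\|\sqrt\rho\,\bu\|_2^2+\|\rho-\rho_s\|_2^2$. Since $P$ is convex and $\rho-\rho_s$ has mean zero,
\[
\rho_s^{\gamma-1}\|\rho-\rho_s\|_2^2\le\int(P-\rho_s^\gamma)(\rho-\rho_s)\,dx
=\int(\nu\dv\bu-F+\bar F)(\rho-\rho_s)\,dx .
\]
With \eqref{s1}, this gives $\|\rho-\rho_s\|_2^2\le C(D+B)$. Thus $L=A+(C_3+1)\mathcal E$ satisfies $L\le C(D+B)$. On the other hand, $L'+2\mu B+D\le0$ by \eqref{AB}. Hence $L\le Ce^{-ct}$, and \eqref{s2} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Existence.} Let $F_0=\nu(\rho_0)\dv\bu_0-P(\rho_0)$. Condition \eqref{comp} says that $\nabla F_0=-\sqrt{\rho_0}\,g$, so $F_0\in H^1$. For $0<\eps<1$ let $\rho_0^\eps=\rho_0+\eps$. Define the radial field $\bu_0^\eps\in H^1_0$ through \eqref{inv} by
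\[
\dv\bu_0^\eps=\frac{F_0+c_\eps+P(\rho_0^\eps)}{\nu(\rho_0^\eps)},
\]
where the constant $c_\eps$ makes the right side have mean zero. As $\eps\to0$ we have $c_\eps\to0$ and $\bu_0^\eps\to\bu_0$ in $H^1$. The right side lies in $H^1$, so $\bu_0^\eps\in H^2$. The initial flux is $F_0+c_\eps$, and therefore
\[
A^\eps(0)=\int\frac{\rho_0|g|^2}{\rho_0+\eps}\,dx\le\|g\|_2^2 .
\]

Lemma \ref{local} gives a local solution $(\rho^\eps,\bu^\eps)$. By Lemma \ref{high}, the quantities that control the existence time stay bounded on bounded intervals, so the solution extends to $[0,\infty)$. The upper bounds of Sections 3 and 4 are uniform in $\eps$.

By the Aubin--Lions--Simon lemma, along a subsequence and for every $T$,
\begin{equation}\label{conv}
\rho^\eps\to\rho\ \text{ in }C(\overline\Om\times[0,T]),\qquad
\bu^\eps\to\bu\ \text{ in }C([0,T];H^1_0),
\end{equation}
with weak or weak-$*$ convergence in the norms of Lemma \ref{high}. This suffices to pass to the limit in \eqref{ns}--\eqref{ibc} and in $\dot\bu^\eps$. Lower semicontinuity gives \eqref{bounds} and the regularity of $\bu$ in \eqref{class}. The continuity of $\rho$ in $W^{1,q}$ follows from the transport theory recalled in Section 2.

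\emph{Uniqueness.} Let $(\tilde\rho,\tilde\bu)$ be any strong solution on $[0,T]$ with the same data. Put $\sigma=\rho-\tilde\rho$ and $\bw=\bu-\tilde\bu$. Then
\begin{gather*}
\sigma_t+\dv(\sigma\bu)=-\dv(\tilde\rho\bw),\\
\begin{aligned}
\tilde\rho(\bw_t+\tilde\bu\cdot\nabla\bw)&-\mu\Delta\bw-\nabla((\mu+\tilde\lambda)\dv\bw)\\
&=-\sigma\dot\bu-\tilde\rho\,\bw\cdot\nabla\bu+\nabla\big((\lambda-\tilde\lambda)\dv\bu-P+\tilde P\big).
\end{aligned}
\end{gather*}
With constants depending on the two solutions, we have
\[
|\lambda-\tilde\lambda|+|P-\tilde P|\le C|\sigma|,\qquad
\|\dv(\tilde\rho\bw)\|_2\le C\|\nabla\bw\|_2 .
\]
Test the two equations with $\sigma$ and $\bw$, and put $Y=\int(\sigma^2+\tilde\rho|\bw|^2)dx$. Young's inequality gives
\[
Y'+\mu\|\nabla\bw\|_2^2\le C\big(1+\|\nabla\bu\|_\infty^2+\|\dot\bu\|_\infty^2\big)Y .
\]
The coefficient is integrable by \eqref{class} and Lemma \ref{radial}, and $Y(0)=0$. Hence $Y=0$ and $\nabla\bw=0$. So the two solutions coincide.
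\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The density bound follows from Proposition \ref{density} and \eqref{conv}. If $\rho_s=0$, then \eqref{comp} forces $\bu_0=0$, and the solution is zero. Otherwise Lemma \ref{decay} holds uniformly in $\eps$, and \eqref{conv} gives the decay for $p\le2$. For $p>2$, interpolate between $L^2$ and the time-independent $L^{2p}$ bounds of Proposition \ref{density} and Lemma \ref{high}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{local}}

This is the usual fixed point argument. Let $\mathcal K$ be the set of radial fields $\bv$ that vanish on $\partial\Om$ and satisfy $\bv(0)=\bu_0$ and
\[
\|\bv\|_{L^\infty(0,T;H^2)}+\|\bv\|_{L^2(0,T;W^{2,q})}+\|\bv_t\|_{L^2(0,T;H^1)}\le K .
\]
It is convex and compact in $C([0,T];H^1_0)$. For large $K$ it contains the Dirichlet heat flow of $\bu_0$. Below, $C_0$ depends only on the bound for the data in the lemma, $C_K$ depends also on $K$, and $T\le1$ is small in terms of these.

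Given $\bv\in\mathcal K$, let $\rho$ solve $\rho_t+\dv(\rho\bv)=0$ with $\rho(0)=\rho_0$. Since $K\sqrt T$ is small, the transport theory of Section 2 gives
\[
\|1/\rho\|_\infty+\|\rho\|_{W^{1,q}}+\|\bv\|_{H^1}\le C_0,\qquad\|\rho_t\|_q\le C_K .
\]
By Lemma \ref{radial}, $\bff=-\rho\bv\cdot\nabla\bv-\nabla P(\rho)$ satisfies $\|\bff\|_2\le C_0$, $\|\bff\|_q\le C_K$, and
\[
|\langle\bff_t,\bw\rangle|\le C_K\big(\|\nabla\bw\|_2+\|\nabla\bv_t\|_2\|\bw\|_2\big)\qquad(\bw\in H^1_0).
\]

Solve the linear problem
\[
\rho\bu_t-\nabla(\nu(\rho)\dv\bu)=\bff,\qquad\bu(0)=\bu_0,\qquad\bu|_{\partial\Om}=0
\]
by Galerkin's method, using the radial Dirichlet eigenfields of $\Delta$. The following tests are admissible for the approximations. Testing with $\bu_t$ at $t=0$ gives $\|\bu_t(0)\|_2\le C_0$. Testing with $\bu$ and with $\Delta\bu=\nabla\dv\bu$, and interpolating $\|\dv\bu\|_{2q/(q-2)}$, gives
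\[
\|\bu\|_{H^2}\le C_0(1+\|\bu_t\|_2).
\]
Differentiate the equation in time and test with $\bu_t$. Using $\|\nu_t\dv\bu\|_2\le C_K\|\bu\|_{H^2}$ and $\|\bu_t\|_\infty\le\|\nabla\bu_t\|_2$, we get
\[
\frac d{dt}\int\rho|\bu_t|^2dx+\mu\|\nabla\bu_t\|_2^2\le C_K\big(1+\|\nabla\bv_t\|_2\big)\Big(1+\int\rho|\bu_t|^2dx\Big).
\]
For small $T$, it follows that $\|\bu\|_{L^\infty H^2}+\|\bu_t\|_{L^2H^1}\le C_0$. For the limit $\bu$, the equation gives $\|\nu\dv\bu\|_{W^{1,q}}\le C_0\|\nabla\bu_t\|_2+C_K$. Since $W^{1,q}$ is an algebra, Lemma \ref{radial} yields $\|\bu\|_{L^2W^{2,q}}\le C_0+C_K\sqrt T$.

Choose $K$ large and then $T$ small. Then $\bv\mapsto\bu$ maps $\mathcal K$ into itself. It is continuous, by compactness and uniqueness for the two linear problems. Schauder's theorem provides a fixed point, which is the required solution. \qed

\end{document}
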